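\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Om}{\Omega}
\newcommand{\Gap}{\Gamma}
\newcommand{\calK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Nonnegatively Curved Boundaries and the Sharp\\ Fundamental Gap Scale in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om\subset\Hn$, $n\ge3$, be a bounded convex domain of diameter $D$ and inradius $r$ whose boundary has nonnegative intrinsic sectional curvature. This hypothesis is strictly weaker than horoconvexity. We prove that the Dirichlet fundamental gap of $-\Delta+V$ satisfies
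\[
 \Gap(\Om,V)\ge \frac{c_n}{D^2(1+r)^3},
\]
uniformly over a cone of potentials that contains the Busemann functions and is closed under sums and maxima. Without a potential,
\[
 \Gap(\Om,0)\ge \frac{c_n}{(1+D-2r)^2(1+r)^3}.
\]
The first bound has the optimal order for all $D$ and $r$, and the second whenever $D\ge1$. The second contains the $D^{-3}$ bound for horoconvex domains.

The curvature hypothesis is the exact threshold. If the boundary curvature is only bounded below by $-\eps$, then the gap can be arbitrarily small at bounded diameter. The proofs rest on a hyperbolic form of the Brascamp--Lieb theorem for the heat flow and on a volume--inradius inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

For a bounded domain $\Om$ and a bounded potential $V$, let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta+V$, and write
\[
 \Gap(\Om,V)=\lambda_2-\lambda_1 .
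\]
In Euclidean space, convexity of $\Om$ and $V$ makes the ground state log-concave, by Brascamp--Lieb \cite{BL}, and gives $\Gap\ge3\pi^2/D^2$, by Andrews--Clutterbuck \cite{AC}. In hyperbolic space both conclusions fail. Bourni--Clutterbuck--Nguyen--Stancu--Wei--Wheeler found convex domains of fixed diameter with arbitrarily small gap \cite{BCNSWW}. Moreover, no concavity property of the classical kind survives the Dirichlet heat flow \cite{ITT}, and convex potentials can lower the gap \cite{CJN,J}. The problem is to find the hypothesis that replaces convexity, and the gap estimate that goes with it.

Nguyen--Stancu--Wei proposed horoconvexity, meaning that all principal curvatures are at least $1$. They showed that large horoconvex domains have gap $O(D^{-3})$ \cite{NSW}. Positive lower bounds in terms of $n$ and $D$ are due to Khan--Saha--Tuerkoen and Khan--Tuerkoen \cite{KST,KT}. The matching bound $c_nD^{-3}$ was proved by Park \cite{Park} and by Dai--Ennis--Nguyen--Wei \cite{DENW}. Both proofs concern $V=0$ and use that a horoconvex domain is within bounded distance of a ball. Log-concavity of the ground state on horoconvex domains was proved by Wei--Xiao for small diameter \cite{WX}, by Dai--Ennis--Nguyen--Wei in the plane \cite{DENW2}, and by Zhang--Zhou in general \cite{ZZ}.

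We show that for $n\ge3$ the dividing line lies below horoconvexity, and that it is intrinsic to the boundary. By the Gauss equation, a convex hypersurface of $\Hn$ has nonnegative sectional curvature exactly when
\begin{equation}\label{eq:sec}
 \kappa_i\kappa_j\ge1\qquad(i\ne j).
\end{equation}
Such hypersurfaces have been studied by Alexander--Currier \cite{AlC} and Bonini--Ma--Qing \cite{BMQ}, and under curvature flows by Andrews--Chen--Wei \cite{ACW}. They include the tubes of every radius about a geodesic, so they need not be close to spheres.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{>{\raggedright\arraybackslash}p{.14\textwidth}>{\raggedright\arraybackslash}p{.35\textwidth}>{\raggedright\arraybackslash}p{.41\textwidth}}
\hline
Work & Setting in $\Hn$ & Conclusion\\
\hline
\cite{BCNSWW} & convex domains & no gap bound in terms of $D$\\
\cite{KST,KT} & horoconvex domains & a positive bound in terms of $n$ and $D$\\
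\cite{Park,DENW} & large, near a ball, $V=0$ & gap of order $D^{-3}$\\
\cite{ZZ} & horoconvex, $V=0$ & log-concave ground state\\
This paper & condition \eqref{eq:sec}, with potentials & optimal order in $D$ and $r$; the hypothesis cannot be relaxed\\
\hline
\end{tabular}
\end{center}

\subsection{Main results}

Throughout, $n\ge3$. Let $\calK$ be the family of Hausdorff limits of smooth compact convex bodies satisfying \eqref{eq:sec}. A domain is \emph{admissible} if it is the nonempty interior of a member of $\calK$. A smooth function $F$ is \emph{admissible} if
\begin{equation}\label{eq:C}
 \nabla^2F(e,e)+\nabla^2F(e',e')\ge2\,|\nabla F\wedge e\wedge e'|
\end{equation}
for all tangent vectors $e,e'$ at a common point. Definition~\ref{def:adm} extends this to continuous functions.

Admissible functions are convex, and they are closed under sums, maxima and increasing convex compositions. Examples are the Busemann functions and the distances to points, to geodesics and to members of $\calK$. Bounded horoconvex domains are admissible.

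\begin{theorem}[Gap theorem with potentials]\label{thm:A}
Let $\Om\subset\Hn$ be an admissible domain of diameter $D$ and inradius $r$, and let $V$ be admissible on a neighborhood of $\overline\Om$. Then
\[
 \Gap(\Om,V)\ge c_n\,D^{-2}(1+r)^{-3}.
\]
\end{theorem}

For thin domains this is the Euclidean order $D^{-2}$. For large $D$ it is always at least a multiple of $D^{-5}$. Without a potential, only the excess of the diameter over $2r$ matters.

\begin{theorem}[Gap theorem for the Laplacian]\label{thm:B}
Every admissible domain satisfies
\[
 \Gap(\Om,0)\ge c_n\,(1+D-2r)^{-2}(1+r)^{-3}.
\]
\end{theorem}

Horoconvex domains have $D-2r\le2\log2$ by the radius estimate of Borisenko--Miquel \cite{BM}. Thus Theorem~\ref{thm:B} contains the $D^{-3}$ theorem of \cite{Park,DENW} for $n\ge3$.

\begin{theorem}[Optimality]\label{thm:C}
Let $0<r\le D/2$.
\begin{enumerate}
\item[(i)] The infimum of $\Gap(\Om,V)$ over admissible pairs with diameter $D$ and inradius $r$ is at most $C_nD^{-2}(1+r)^{-3}$.
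\item[(ii)] If $D\ge1$, some admissible domain with diameter $D$ and inradius $r$ has
$\Gap(\Om,0)\le C_n(1+D-2r)^{-2}(1+r)^{-3}$.
\item[(iii)] For every $\eps>0$, the infimum of $\Gap(\Om,0)$ is zero over smooth convex domains of diameter at most $D$ whose boundary has sectional curvature at least $-\eps$.
\end{enumerate}
\end{theorem}

In particular, admissible potentials lower the gap of a large ball from the order $D^{-3}$ to the order $D^{-5}$, and no further. The exact input behind the lower bounds is the following.

\begin{theorem}[Hyperbolic Brascamp--Lieb theorem]\label{thm:D}
Let $\Om$ be admissible, and let $V$ and $F_0$ be admissible near $\overline\Om$. For the Dirichlet semigroup of $\Om$ and every $t>0$, the function $-\log\bigl(e^{t(\Delta-V)}e^{-F_0}\bigr)$ is admissible in $\Om$. So is $-\log\Phi$, where $\Phi$ is the ground state. In particular $\Phi$ is log-concave.
\end{theorem}

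When $\nabla^2F>0$, condition \eqref{eq:C} is equivalent to the bound $\phi\le1$ for the auxiliary function $\phi$ of Zhang--Zhou \cite{ZZ}. They established that bound, by an elliptic deformation argument, for the ground state of a strictly horoconvex domain with $V=0$. What we add is the description by linear inequalities and the invariance under the heat flow. These bring in potentials, and the gap proof uses the invariance a second time. For $n=3$, condition \eqref{eq:C} says that $F$ lifts to a plurisubharmonic function on $\mathrm{SL}(2,\mathbb C)$. Berndtsson's complex Pr\'ekopa theorem \cite{Be} suggested Theorem~\ref{thm:D}, but we do not use it.

Log-concavity does not give a polynomial gap through the usual curvature criterion, because the Ricci curvature is negative. Most of the work lies in that passage.

\subsection{Outline of the proof}

\paragraph{1. Heat flow.} A tensor maximum principle shows that \eqref{eq:C} is preserved. The quadratic terms cancel against the curvature terms, and explicit variations of the null pair $(e,e')$ handle the rest.

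\paragraph{2. Volume and inradius.} A body in $\calK$ induces a conformal metric of nonnegative curvature on the sphere at infinity. Comparison geometry for this metric bounds the volume of the body by $C(1+D)e^{(n-1)r}$. We prove a localized form of this bound.

\paragraph{3. Concentration.} We apply the volume bound to the superlevel sets of $\Phi$. It follows that the $\Phi^2$-mass of a half-space is at most $C(1+D)(1+r)^3$ times the largest mass of a unit ball in a slightly larger half-space.

\paragraph{4. Paths.} By step 1, the heat-smoothed density of $\Phi^2$ has no bottleneck along geodesics. We route all mass to its maximum point. Step 3 bounds the congestion, and the path length supplies the last factor $1+D$.

\subsection{Notation}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{>{$}l<{$}p{.68\textwidth}}
\hline
d,\ \alpha & $d=n-1$ and $\alpha=d/2$.\\
\lambda,\ \Phi,\ \mu & first eigenvalue, normalized positive ground state (zero outside $\Om$), and $d\mu=\Phi^2\,d\vol$.\\
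P_t & heat semigroup of $\Hn$.\\
E^+ & closed $1$-neighborhood of a set $E$.\\
\delta_K & distance to $\partial K$ on $K$, and zero outside $K$.\\
Q_a & the box $\{|x|\le a,\ 0<y\le a\}$ in upper half-space coordinates $(x,y)\in\mathbb R^d\times(0,\infty)$.\\
\lesssim,\ \asymp & inequalities up to constants depending only on $n$.\\
\hline
\end{tabular}
\end{center}

We often use the ground state identity
\begin{equation}\label{eq:gs}
 \int|\nabla(f\Phi)|^2+(V-\lambda)(f\Phi)^2=\int|\nabla f|^2\,d\mu
\end{equation}
for Lipschitz $f$. It shows that $\Gap$ is the infimum of $\int|\nabla f|^2d\mu/\Var_\mu f$ over nonconstant Lipschitz functions.

\section{Admissible functions and bodies}

Condition \eqref{eq:C} is an isometry-invariant family of linear inequalities in $(\nabla F,\nabla^2F)$. This permits the following definition.

\begin{definition}\label{def:adm}
A continuous function $F$ on an open set is admissible if every average $x\mapsto\int F(gx)\varphi(g)\,dg$ satisfies \eqref{eq:C} where it is defined. Here $\varphi\ge0$ is any smooth compactly supported function on the isometry group.
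\end{definition}

For $C^{1,1}$ functions this means that \eqref{eq:C} holds almost everywhere. The notion is local, by a partition of unity on the group, and it is stable under locally uniform limits. If $\Theta$ is convex and nondecreasing in each variable, the chain rule and approximation show that $\Theta(F_1,\dots,F_k)$ is admissible when the $F_i$ are. This covers sums, maxima and regularized maxima.

Suppose $|\nabla F|\equiv1$ and the level sets are convex, with smallest principal curvatures $\kappa_1\le\kappa_2$. The left side of \eqref{eq:C} is then at least $2\sqrt{\kappa_1\kappa_2}\,|\nabla F\wedge e\wedge e'|$. So \eqref{eq:C} follows from \eqref{eq:sec}. This applies to Busemann functions. It also applies to the distance from a point, a geodesic or a segment, because $\tanh\cdot\coth=1$. To cross the zero set of such a function, use $\max(F,\eps)$ and let $\eps\downarrow0$.

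\begin{lemma}[Bodies and functions]\label{lem:bodies}
\begin{enumerate}
\item[(i)] If $K\in\calK$, then $\dist(\cdot,K)$ is admissible on $\Hn$.
\item[(ii)] A nonempty compact sublevel set of an admissible function on a convex open set belongs to $\calK$. It is a limit of smooth members of $\calK$ that contain it.
\item[(iii)] If $\psi$ is admissible near $K\in\calK$, there is a Lipschitz admissible function $\tilde\psi$ on $\Hn$, bounded below, that equals $\psi$ on $K$. If $K=\{\psi\le c\}$, we can take $\tilde\psi\ge c$ outside $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By approximation we may take $K$ smooth. The parallel hypersurface at distance $t$ has curvatures $(\kappa_i+\tau)/(1+\kappa_i\tau)$, where $\tau=\tanh t$. These satisfy \eqref{eq:sec}, since
\[
 (\kappa_i+\tau)(\kappa_j+\tau)-(1+\kappa_i\tau)(1+\kappa_j\tau)=(\kappa_i\kappa_j-1)(1-\tau^2).
\]

(ii) Mollify the function and add a small multiple of $\cosh\dist(\cdot,o)$. Slightly higher sublevel sets of the result are smooth, strictly convex, and converge to the given set from outside. Applying \eqref{eq:C} to $\sqrt{\kappa_j}\,e_i$ and $\sqrt{\kappa_i}\,e_j$, for principal directions $e_i,e_j$, gives \eqref{eq:sec}.

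(iii) For small $\eps$ and large $N$, put $\psi_1=N(\dist(\cdot,K)-\eps/2)$. Take $\tilde\psi=\max(\psi,\psi_1)$ within distance $\eps$ of $K$, and $\tilde\psi=\psi_1$ elsewhere.
\end{proof}

By (i) and (ii), $\calK$ is closed under nonempty intersections, and under cutting by sublevel sets of admissible functions. A compact intersection of horoballs is a sublevel set of a supremum of Busemann functions, so it belongs to $\calK$.

\begin{lemma}[Elementary eigenvalue bounds]\label{lem:eig}
Let $V=0$.
\begin{enumerate}
\item[(i)] An admissible domain of inradius $r$ has $\lambda_1\ge\alpha^2+\pi^2/(4r^2)$.
\item[(ii)] A ball of radius $l$, or a concentric annulus of width $l$, has $\lambda_1\ge\alpha^2+\pi^2/l^2$.
\item[(iii)] For $l\ge1$, $\lambda_1(B_l)\le\lambda_2(B_l)\le\alpha^2+\pi^2/l^2+Cl^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a case of Kasue's comparison \cite{Ka}. We may take the boundary smooth. Its mean curvature is at least $d$, so the distance $\delta$ to the boundary satisfies $\Delta\delta\le-d$ weakly. The function $h=e^{\alpha\delta}\sin(\pi\delta/2r)$ is increasing in $\delta$, and therefore $-\Delta h\ge(\alpha^2+\pi^2/4r^2)h$.

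In polar coordinates, multiplication by $\sinh^\alpha\rho$ turns $-\Delta-\alpha^2$ into
\[
 -\partial_\rho^2+\frac{\alpha(\alpha-1)-\Delta_{\mathbb S^d}}{\sinh^2\rho}.
\]
Since $\alpha\ge1$, this gives (ii). For (iii), test with $\sin(\pi\rho/l)$ times spherical harmonics of degree at most one.
\end{proof}

\section{Preservation under the heat flow}

\begin{proposition}\label{prop:heat}
Let $F_0$ be Lipschitz, bounded below and admissible on $\Hn$. Then $F=-\log P_te^{-F_0}$ has the same three properties for every $t>0$.
\end{proposition}

\begin{proof}
\emph{Reduction.} The Gaussian decay of the heat kernel makes $F-F_0$ bounded. Once $F$ is known to be convex, it is therefore Lipschitz. So only admissibility needs proof.

Let $\rho=\dist(\cdot,o)$ and fix $N$ larger than the Lipschitz constant of $F_0$. Replace $F_0$ by a regularized maximum of a mollification of $F_0$ and $N\rho-j$. These functions approximate $F_0$ locally uniformly, with a common lower bound. We may thus assume that $F_0$ is smooth and that all its derivatives of positive order are bounded. Then $|F-F_0|\le Ct$, and Schauder estimates on unit balls show that
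\[
 p=\nabla F,\qquad S=\nabla^2F
\]
are bounded on each time interval $[0,T]$.

In curvature $-1$ we have
\begin{equation}\label{eq:cod}
 S_{jk;i}-S_{ik;j}=\delta_{jk}p_i-\delta_{ik}p_j,
 \qquad \nabla^2\Delta F=\Delta S+2nS-2(\tr S)g .
\end{equation}
Differentiating $\partial_tF=\Delta F-|p|^2$ and writing $\mathcal L=\Delta-2\nabla_p$, we obtain
\begin{equation}\label{eq:evol}
\begin{aligned}
 \partial_tp&=\mathcal Lp+(n-1)p,\\
 \partial_tS&=\mathcal LS-2S^2+2(|p|^2g-p\otimes p)+2nS-2(\tr S)g .
\end{aligned}
\end{equation}

Put $\eps=\eps_0e^{\Lambda t}(1+\log\cosh\rho)$ and $\tilde S=S+\eps g$. We claim that, for $\Lambda$ large independently of $\eps_0>0$,
\begin{equation}\label{eq:strict}
 \tilde S(e,e)+\tilde S(e',e')>2|p\wedge e\wedge e'|
 \qquad\text{for }(e,e')\ne0,\ t\le T .
\end{equation}
Letting $\eps_0\downarrow0$ then proves the proposition.

The inequality holds at $t=0$ and outside a compact set. If it fails, equality occurs at a first time $t_0>0$, at some point $x_0$. There $\eps$ is bounded in terms of $\sup|S|+\sup|p|$. Below, $O(\eps)$ has a constant independent of $\Lambda$ and $\eps_0$.

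\emph{The null pair.} Both sides of \eqref{eq:strict} are unchanged when $(e,e')$ is replaced by $(e\cos\theta+e'\sin\theta,\,-e\sin\theta+e'\cos\theta)$. So we may take $e=e_1$ and $e'=be_2$, with $e_1,e_2$ orthonormal and $0\le b\le1$.

If $b>0$, choose $e_3$ so that $p\in\operatorname{span}(e_1,e_2,e_3)$ and $p_3\ge0$. If $b=0$, taking $e'$ small in the weak form of \eqref{eq:strict} shows that $p$ is parallel to $e_1$. In that case let $e_2$ minimize $\tilde S$ among unit vectors orthogonal to $e_1$, and choose $e_3$ arbitrarily. Complete the frame and extend it by parallel transport along geodesics from $x_0$.

The quadratic form
\[
 Z(e,e')=\tilde S(e,e)+\tilde S(e',e')-2\langle p\wedge e\wedge e',\,e_1\wedge e_2\wedge e_3\rangle
\]
is nonnegative for $t\le t_0$. The function
\[
 z=Z(e_1,be_2)=\tilde S_{11}+b^2\tilde S_{22}-2bp_3
\]
vanishes at $(x_0,t_0)$. Varying $e$ and $e'$ there gives
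\begin{equation}\label{eq:null}
 \tilde Se_1=b(p_3e_1-p_1e_3),\qquad b\,\tilde Se_2=p_3e_2-p_2e_3 .
\end{equation}
Consequently
\begin{equation}\label{eq:cancel}
 \tilde S_{11}=bp_3=b^2\tilde S_{22},\qquad
 |\tilde Se_1|^2+b^2|\tilde Se_2|^2=|p\wedge e_1|^2+b^2|p\wedge e_2|^2 .
\end{equation}
We also have
\begin{equation}\label{eq:kk}
 S_{kk}\ge S_{22}\qquad(k\ge4).
\end{equation}
For $b=0$ this is the choice of $e_2$. For $b>0$ it follows from the weak form of \eqref{eq:strict} for the pair $(e_1,be_k)$.

\emph{Second variations.} Along the geodesic $s\mapsto\exp_{x_0}(se_j)$ consider the function $\zeta_j$ given by
\begin{align*}
 \zeta_1&=Z(e_1-sbe_3,\,be_2)=z-2s(bS_{13}+b^2p_1)+s^2b^2\tilde S_{33},\\
 \zeta_2&=Z(e_1,\,be_2-se_3)=z-2s(bS_{23}+p_2)+s^2\tilde S_{33},\\
 \zeta_3&=Z((1+sb)e_1,\,(b+s)e_2)\\
 &=z+2s\bigl(b\tilde S_{11}+b\tilde S_{22}-(1+b^2)p_3\bigr)+s^2(b^2\tilde S_{11}+\tilde S_{22}-2bp_3),\\
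 \zeta_k&=z-2sp_k+s^2\tilde S_{22}\qquad(k\ge4).
\end{align*}
Each $\zeta_j$ vanishes at $s=0$ and is nonnegative. For $k\ge4$, nonnegativity comes from the pair $(e_1,\sqrt{b^2+s^2}\,e_2)$ and the inequality $bp_3+sp_k\le\sqrt{b^2+s^2}\sqrt{p_3^2+p_k^2}$.

Hence $\sum_j\zeta_j''(0)\ge0$. Apart from $\Delta z$, third derivatives of $F$ enter this sum only through
\[
 4b\,(S_{11;3}-S_{13;1}+S_{22;3}-S_{23;2})=8bp_3,
\]
where we used \eqref{eq:cod}. Collecting the other terms gives
\begin{equation}\label{eq:lap}
 \Delta z\ge-4bp_3+2b^2S_{11}+2S_{22}+2(1+b^2)S_{33}+\sum_{k\ge4}(4S_{kk}-2S_{22})-O(\eps).
\end{equation}

At $(x_0,t_0)$ we have $\nabla z=0$ and $\partial_tz\le0$. By the second identity in \eqref{eq:cancel}, the quadratic terms of \eqref{eq:evol} contribute only $O(\eps)$ to $\partial_tz$. Thus
\[
 0\ge\Lambda\eps+\Delta z+2n(S_{11}+b^2S_{22})-2(1+b^2)\tr S-2(n-1)bp_3-O(\eps).
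\]
Insert \eqref{eq:lap} and the first identity in \eqref{eq:cancel}. What remains is
\[
 0\ge\Lambda\eps+2(1-b^2)\sum_{k\ge4}(S_{kk}-S_{22})-O(\eps).
\]
By \eqref{eq:kk}, this is impossible for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Extend $V$ and $F_0$ from $\overline\Om$ by Lemma~\ref{lem:bodies}(iii), and put
\[
 V_k=\tilde V+k\dist(\cdot,\overline\Om),\qquad v_0=e^{-\tilde F_0-n\dist(\cdot,\overline\Om)}\in L^2(\Hn).
\]
By Proposition~\ref{prop:heat}, each Trotter product $(P_{t/j}e^{-tV_k/j})^jv_0$ has admissible negative logarithm.

Let $j\to\infty$ and then $k\to\infty$. This produces the Dirichlet solution. Multiplying it by $e^{\lambda t}$ and letting $t\to\infty$ produces a positive multiple of $\Phi$. Each limit holds in $L^2(\Om)$ and is positive and continuous in $\Om$. Convex functions that converge almost everywhere to a continuous limit converge locally uniformly. Admissibility therefore survives all three limits.
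\end{proof}

\begin{lemma}[Level sets and smoothing]\label{lem:smooth}
The nonempty sets $\{\Phi^2\ge t\}$, $t>0$, belong to $\calK$. If $K\in\calK$, $K\subset\overline\Om$ and $\mu(K)>0$, then $P_\tau(\Phi^2\mathbf 1_K)$ is log-concave on $\Hn$ for every $\tau>0$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem~\ref{thm:D} and Lemma~\ref{lem:bodies}(ii). For the second, let $\psi_k$ be the extension of $-\log\Phi$ from $\{-\log\Phi\le k\}$ given by Lemma~\ref{lem:bodies}(iii). Then $\exp(-2\psi_k-k\dist(\cdot,K))$ converges boundedly to $\Phi^2\mathbf 1_K$, and Proposition~\ref{prop:heat} applies to each term.
\end{proof}

\section{Volume and inradius}

A convex set of bounded inradius in $\Hn$ can branch like a tree and have exponentially large volume. Condition \eqref{eq:sec} prevents this. The next estimate holds in any upper half-space coordinates.

\begin{proposition}[Localized volume bound]\label{prop:vol}
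Let $K\in\calK$ lie in $\{y\ge e^{-L}\}$, where $L\ge1$. Then
\[
 \vol\bigl((K\cap Q_2)^+\bigr)\lesssim L\,T_*^{\,d},\qquad T_*=\exp\Bigl(\sup_{Q_{15}}\delta_K\Bigr).
\]
\end{proposition}

\begin{proof}
A point $z=(x,y)$ defines a visual probability measure $\nu_z$ and a round metric
\[
 g_z=\Bigl(\frac{y}{|x-\xi|^2+y^2}\Bigr)^2|d\xi|^2
\]
on $\mathbb S^d=\mathbb R^d\cup\{\infty\}$. Put
\[
 g_K=\max_{z\in K}g_z=e^{2u}|d\xi|^2 .
\]
Then $u\le L$. A point $(x,y)$ within distance $1$ of $K$ has $y\ge e^{-u(x)-1}$, and points of $Q_2^+$ have $|x|<5$. Integrating $y^{-d-1}$ in $y$, we see that it suffices to prove
\begin{equation}\label{eq:m}
 \mathfrak m:=\int_{|\xi|\le5}e^{du}\,d\xi\lesssim L\,T_*^{\,d}.
\end{equation}
Both sides are continuous in $K$, so we assume that $K$ is smooth. In this proof, $B(x_0,t)$ denotes a Euclidean ball in $\mathbb R^d$.

\emph{Step 1: curvature.} The metric $g_K$ is the horospherical metric of $\partial K$ studied in \cite{EGM,BMQ}. We recall why it has nonnegative curvature. Move a boundary point to $(0,1)$ with downward outer normal. Near it the boundary is
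\[
 y=1+\tfrac12\sum(\kappa_i-1)x_i^2+O(|x|^3).
\]
Since $e^{-u(\xi)}=\min_K(y+|x-\xi|^2/y)$, the function $u$ is smooth and
\[
 e^{-u(\xi)}=1+\sum\frac{\kappa_i-1}{\kappa_i+1}\,\xi_i^2+O(|\xi|^3).
\]
The coordinate planes diagonalize the curvature operator at $\xi=0$, and they have sectional curvatures
\[
 \frac{4(\kappa_i\kappa_j-1)}{(\kappa_i+1)(\kappa_j+1)}\ge0 .
\]

Set $T(z)=\min_{\mathbb S^d}(g_K/g_z)^{1/2}$. Then
\begin{equation}\label{eq:T}
 T(z)\le e^{\delta_K(z)},\qquad T(x,y)\le y\,e^{u(x)} .
\end{equation}
For the first inequality, evaluate at the endpoint of the outer normal ray from the point of $\partial K$ nearest to $z$. The open horoball at that endpoint, tangent to $K$, misses $K$ by convexity. For the second, evaluate at $\xi=x$.

\emph{Step 2: typical distances.} We claim that for every $z$ and $\eps>0$ there is $\xi_z\in\mathbb S^d$ such that
\begin{equation}\label{eq:good}
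 \nu_z\{\eta:\dist_{g_K}(\xi_z,\eta)>C_\eps T(z)\}\le\eps .
\end{equation}
Write $g_K=e^{2h}g_0$, where $g_0=4g_z$ is a unit round metric, and let $|\xi-\eta|$ be its chordal distance. Nonnegative scalar curvature and the Green representation give
\begin{align*}
 e^{(d-2)h(\xi)/2}&=\int|\xi-\eta|^{2-d}\,d\sigma(\eta)&&(d\ge3),\\
 h(\xi)&=h_0+2\int\log\frac2{|\xi-\eta|}\,d\sigma(\eta)&&(d=2).
\end{align*}
In the first case $\sigma\ge0$ has mass $\lesssim\min e^{(d-2)h/2}$. In the second, $\sigma$ is a probability measure by Gauss--Bonnet, and $h_0\le\min h$.

Let $\mathcal C$ be the great circle through two independent $\nu_z$-random points. It has codimension $d-1$, so $\dist(\eta,\mathcal C)^{2-d}$ and $|\log\dist(\eta,\mathcal C)|$ have bounded expectation. By Markov's inequality, $\max_{\mathcal C}e^h\le C_\eps T(z)$ with probability at least $1-\eps$. The two points can be joined along $\mathcal C$, and Fubini's theorem gives \eqref{eq:good}.

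Fix $\eps=e^{-2d}/4$. If $\dist(z,z')\le2$, then $\nu_z\le e^{2d}\nu_{z'}$. The two exceptional sets in \eqref{eq:good} therefore do not cover the sphere, and
\[
 \dist_{g_K}(\xi_z,\xi_{z'})\lesssim T(z)+T(z').
\]
Let $z=(x_0,t)\in Q_5$ and $|\xi-x_0|\le2t$. Apply the last estimate along the chain consisting of $z$ and the points $z_k=(\xi,2^{-k}t)\in Q_{15}$, $k\ge0$. By \eqref{eq:T},
\[
 T(z_k)\le\min(T_*,\,2^{-k}te^{u(\xi)}).
\]
Also $\xi_{z_k}\to\xi$, because $\nu_{z_k}$ concentrates at $\xi$. Summing, we find
\begin{equation}\label{eq:dist}
 \dist_{g_K}(\xi_z,\xi)\lesssim T_*\Bigl(1+\log^+\frac{te^{u(\xi)}}{T_*}\Bigr).
\end{equation}

\emph{Step 3: cross sections.} By \eqref{eq:dist} and Bishop's inequality, for $k\ge1$ the set
\[
 \{\xi\in B(x_0,2t):te^{u(\xi)}\le e^kT_*\}
\]
has $g_K$-volume $\lesssim(kT_*)^d$. Decomposing according to the size of $te^u/T_*$ gives
\begin{equation}\label{eq:cross}
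 \int_{B(x_0,2t)}e^{(d-1)u}\,d\xi\lesssim tT_*^{\,d-1}\Bigl(1+\sum_{k\ge1}(k+1)^de^{-k}\Bigr)\lesssim tT_*^{\,d-1}.
\end{equation}

\emph{Step 4: bisection.} Write $B_0=\overline B(0,5)$. Among balls $B(x_0,t)$ centered in $B_0$ with
\[
 \vol_{g_K}(B(x_0,t)\cap B_0)\ge\theta\mathfrak m,
\]
choose one of least radius. Then $t\le5$. The set $B(x_0,2t)\cap B_0$ is covered by boundedly many balls of radius $t/2$ centered in $B_0$. So, for a small $\theta=\theta(n)$, the set $B_0\setminus B(x_0,2t)$ has volume at least $\mathfrak m/2$.

Let $\varphi$ equal $1$ on $B(x_0,t)$ and vanish outside $B(x_0,2t)$, with Euclidean gradient at most $1/t$. By \eqref{eq:dist} with $z=(0,5)$, the set $B_0$ lies in a $g_K$-ball $\mathfrak B$ of radius $R\lesssim LT_*$. Buser's inequality \cite{Bu} states that, under nonnegative Ricci curvature,
\[
 \inf_c\int_{\mathfrak B}|\varphi-c|\le C_dR\int_{\mathfrak B}|\nabla\varphi|.
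\]
The left side is at least $\theta\mathfrak m/2$. By \eqref{eq:cross}, the right side is $\lesssim LT_*\cdot T_*^{\,d-1}$. This proves \eqref{eq:m}.
\end{proof}

\section{Concentration of the ground state}

For $\eta\ge0$ let $\Xi_\eta(\rho)$ be the radial solution of $-\Delta\Xi=(\alpha^2-\eta)\Xi$ with $\Xi_\eta(0)=1$. It is the average of the power $\alpha+\sqrt\eta$ of the Poisson kernel. Hence
\begin{equation}\label{eq:Xi}
 0<\Xi_\eta(\rho)\le e^{\sqrt\eta\rho}\,\Xi_0(\rho),\qquad \Xi_0(\rho)\asymp(1+\rho)e^{-\alpha\rho},
\end{equation}
where the last relation is the standard estimate for the Harish-Chandra function.

\begin{lemma}[Mass where the potential is low]\label{lem:low}
Let $K\in\calK$ have inradius at most $\ell$ and lie in $\overline\Om\cap\{y\ge e^{-L}\}$, where $L\ge1$. Suppose $V\le\lambda-\alpha^2+\eta$ on $K$, with $0\le\eta\le1/4$. Then
\[
 \mu(K\cap Q_2)\lesssim L(1+\ell)^3e^{2\sqrt\eta\,\ell}M,
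 \qquad M=\sup_{z\in Q_{15}}\mu(K\cap B(z,1)).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth}, the set $K(t)=K\cap\{\Phi^2\ge t\}$ is empty or belongs to $\calK$. Put
\[
 \delta(t)=\sup_{Q_{15}}\delta_{K(t)},\qquad t_1=\inf\{t>0:\delta(t)<1\}.
\]
For $t>t_1$, Proposition~\ref{prop:vol} shows that a $1$-separated subset of $K(t)\cap Q_2$ has $O(L)$ points. Therefore
\[
 \mu(K\cap Q_2\cap\{\Phi^2>t_1\})\lesssim LM .
\]

Suppose $\delta(t)\ge j$ for an integer $j\ge1$. Then $j\le\ell$, and $B(z,j)\subset K(t)$ for some $z\in Q_{15}$. On this ball $-\Delta\Phi\ge(\alpha^2-\eta)\Phi$. The minimum principle for $\Phi/\Xi_\eta(\dist(z,\cdot))$ gives $\Phi\gtrsim\sqrt t/\Xi_\eta(j)$ on $B(z,1)$. By \eqref{eq:Xi},
\[
 t\lesssim Mj^2e^{-dj+2\sqrt\eta\,j}.
\]
Using Proposition~\ref{prop:vol} again, we conclude that
\[
 \int_{K\cap Q_2}\min(\Phi^2,t_1)\lesssim L\int_0^{t_1}e^{d\delta(t)}\,dt
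 \lesssim LM\sum_{1\le j\le\ell}j^2e^{2\sqrt\eta\,j}.\qedhere
\]
\end{proof}

\begin{proposition}[Mass of a box]\label{prop:box}
Let $\Om$ and $V$ be as in Theorem~\ref{thm:A}, with $\overline\Om\subset\{y\ge e^{-L}\}$ and $L\ge1$. Then
\[
 \mu(Q_1)\lesssim L(1+r)^3M,\qquad M=\sup_{z\in Q_{15}}\mu(B(z,1)).
\]
\end{proposition}

\begin{proof}
Put $W=\lambda-\alpha^2-V$ and $A_s=\overline\Om\cap\{W\ge s\}$. Each $A_s$ is empty or belongs to $\calK$. If $A_s$ contains a ball of radius $\ell$, then the ground state of that ball, used as a test function, gives $s\le\lambda_1(B_\ell)-\alpha^2$. By Lemma~\ref{lem:eig}(iii), the inradius $\ell(s)$ of $A_s$ satisfies
\begin{equation}\label{eq:ls}
 1+\ell(s)\lesssim\min(s^{-1/2},\,1+r),\qquad0<s\le1 .
\end{equation}

Let $E=A_1\cap Q_2$. By \eqref{eq:ls} and Proposition~\ref{prop:vol}, the set $E^+$ is covered by $O(L)$ unit balls centered in $Q_{15}$. Hence
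\begin{equation}\label{eq:E}
 \mu(E^+)\lesssim LM .
\end{equation}
Put $\theta=\min(1,\dist(\cdot,E))$, with $\theta=1$ if $E$ is empty. Choose $0\le\chi_0\le1$ equal to $1$ on $Q_1$, supported in $Q_2$, and with bounded Euclidean gradient. Its hyperbolic gradient is $O(y)$. Put $\chi=\chi_0^{\,d}$.

Lemma~\ref{lem:eig}(i) and \eqref{eq:gs}, applied to $\theta\chi\Phi$, give
\begin{equation}\label{eq:BS}
 \frac{\pi^2}{4r^2}\int\theta^2\chi^2\,d\mu
 \le\int\theta^2\bigl(W\chi^2+2|\nabla\chi|^2\bigr)d\mu+2\mu(E^+).
\end{equation}
We have $|\nabla\chi|^2\lesssim y^2\chi_0^{2d-2}$. Where $W<-1/4$, Young's inequality absorbs this into $W\chi^2$, leaving an error $O(y^{2d})$. Also $W<1$ wherever $\theta\chi\ne0$. The integral on the right of \eqref{eq:BS} is therefore at most
\[
 \int_0^1\mu(A_s\cap Q_2)\,ds+C\int_{A_{-1/4}\cap Q_2}y^2\,d\mu+C\int_{Q_2}y^{2d}\,d\mu .
\]

By Lemma~\ref{lem:low} with $\eta=0$, and by \eqref{eq:ls}, the first term is
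\[
 \lesssim LM\int_0^1\min(s^{-1/2},1+r)^3\,ds\lesssim L(1+r)M .
\]
The set $Q_2\cap\{y\ge e^{-j}\}$ lies in a closed ball of radius $j+C$. Apply Lemma~\ref{lem:low} with $\eta=1/4$ to the intersection of this ball with $A_{-1/4}$. The second term is then
\[
 \lesssim LM\sum_{j\ge0}e^{-2j}(1+j)^3e^{j}\lesssim LM .
\]
The part of $Q_2$ where $y\asymp e^{-j}$ is covered by $O(e^{dj})$ unit balls, so the third term is $\lesssim M$.

Thus $\int\theta^2\chi^2d\mu\lesssim L(1+r)^3M$. Since $\theta\chi=1$ on $Q_1\setminus E^+$, estimate \eqref{eq:E} completes the proof.
\end{proof}

\section{The Poincar\'e inequality and the gap bounds}

We use the Bakry--\'Emery criterion in the following form \cite{BGL}. If a probability measure $e^{-\Psi}d\vol$ on a convex domain satisfies $\operatorname{Ric}+\nabla^2\Psi\ge\beta g$ with $\beta>0$, then its Poincar\'e constant is at most $1/\beta$. The next proposition combines this local information with the canonical path method for Markov chains \cite{DS}.

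\begin{proposition}[From boxes to a Poincar\'e inequality]\label{prop:poinc}
Let $K\in\calK$ be a subset of $\overline\Om$ with nonempty interior and diameter at most $R$, where $R\ge1$. Write $\mu_K=\mu|_K$. Suppose that, for some $A\ge1$,
\begin{equation}\label{eq:hyp}
 \mu_K(Q_1)\le AL\sup_{w\in Q_{15}}\mu_K(B(w,1))
\end{equation}
in all upper half-space coordinates with $K\subset\{y\ge e^{-L}\}$, $L\ge1$. Then every Lipschitz $f$ satisfies
\[
 \inf_c\int(f-c)^2d\mu_K\lesssim AR^2\int|\nabla f|^2d\mu_K .
\]
\end{proposition}

\begin{proof}
\emph{Local averages.} Put
\[
 U(\rho)=\frac{\rho^2}{4\tau}+\alpha\log\cosh\rho-\frac\alpha2\log(1+\rho^2),
 \qquad k(x,x')=e^{-U(\dist(x,x'))}.
\]
Fix $\tau=\tau(n)$ so small that $\nabla^2U(\dist(x,\cdot))\ge ng$. By the bounds of Davies--Mandouvalos \cite{DM}, $k$ is comparable to the heat kernel at time $\tau$. So $m(x)=\int k(x,\cdot)\,d\mu_K$ is comparable to a log-concave function, by Lemma~\ref{lem:smooth}. In particular,
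\begin{equation}\label{eq:uni}
 m(z)\gtrsim\min(m(x),m(x'))\qquad\text{for $z$ on the segment }[x,x'] .
\end{equation}
Also $\mu_K(B(x,1))\lesssim m(x)$. The function $m$ attains its maximum at a point $o\in K$, because $U$ is increasing and projection onto $K$ decreases distances to points of $K$.

Define
\[
 \mu_x=\frac{k(x,\cdot)\,\mu_K}{m(x)},\qquad \bar f(x)=\int f\,d\mu_x,\qquad
 \mathcal E(x)=\int|\nabla f|^2k(x,\cdot)\,d\mu_K .
\]
Since $\Phi$ is log-concave, $\mu_x$ has Poincar\'e constant at most $1$. The gradient $-\nabla\bar f(x)$ is the $\mu_x$-covariance of $f$ and $\nabla_xU(\dist(x,\cdot))$. The latter map is Lipschitz with a dimensional constant, because $U''$ and $U'/\sinh\rho$ are bounded. Therefore
\begin{equation}\label{eq:loc}
 \Var_{\mu_x}f\le\frac{\mathcal E(x)}{m(x)},\qquad|\nabla\bar f(x)|^2\lesssim\frac{\mathcal E(x)}{m(x)} .
\end{equation}

\emph{Paths.} Let $\mathcal N\ni o$ be a maximal $1$-separated subset of $\Hn$, and let $c_0\ge1$ be an absolute constant fixed below. For $z\in\mathcal N$ let $z^*$ maximize $m$ on $\overline B(z,c_0)$, and put
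\[
 M(z)=m(z^*),\qquad f_z=\bar f(z^*),\qquad \mathcal E_z=\sup_{\overline B(z,c_0+3)}\mathcal E .
\]
The Gaussian decay of $k$ gives $\sum_z\mathcal E_z\lesssim\int|\nabla f|^2d\mu_K$. Integrate the gradient bound in \eqref{eq:loc} along $[z,z^*]$ and along $[z^*,z'^*]$, using \eqref{eq:uni}. This gives
\begin{equation}\label{eq:edge}
 \int_{B(z,1)}(f-f_z)^2d\mu_K\lesssim\mathcal E_z,\qquad
 |f_z-f_{z'}|^2\lesssim\frac{\mathcal E_z}{M(z)}+\frac{\mathcal E_{z'}}{M(z')}
\end{equation}
for $z,z'\in\mathcal N$ with $\dist(z,z')\le3$.

Consider $x\in\mathcal N$ with $\mu_K(B(x,1))>0$. Join $o$ to $x$ by a chain $\pi(x)$ of $O(R)$ distinct net points, each within distance $1$ of $[o,x]$, with steps of length at most $3$. By \eqref{eq:edge} and the Cauchy--Schwarz inequality,
\[
 \int(f-f_o)^2d\mu_K\lesssim\sum_z\mathcal E_z
 +R\sum_z\frac{\mathcal E_z}{M(z)}\sum_{x:\,z\in\pi(x)}\mu_K(B(x,1)).
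\]
Let $\Sigma_z$ be the union of the balls in the inner sum. They have bounded overlap, so it remains to prove
\begin{equation}\label{eq:cong}
 \mu_K(\Sigma_z)\lesssim AR\,M(z).
\end{equation}

\emph{Congestion.} If $\dist(o,z)\le1$, then $M(z)=\max m$. Choose coordinates with $o=(0,e^{-R})$. Then $K\subset Q_1\cap\{y\ge e^{-2R}\}$, and \eqref{eq:hyp} gives \eqref{eq:cong}.

Otherwise, choose coordinates with $z=(0,1/10)$ and with $o$ vertically above $z$. We may take $L\lesssim R$. Once a geodesic is descending, its remaining horizontal displacement is at most its current height. A geodesic from $o$ is descending at any point of $\overline B(z,1)$ that it meets. It follows that $\Sigma_z\subset Q_1$.

Now let $w\in Q_{15}$. Either $o$ has height at most $15$, or $[o,w]$ descends through height $15$ at a point with $|x|\le30$. In both cases $[o,w]$ meets $\overline B(z,c_0)$, for a suitable absolute constant $c_0$. By \eqref{eq:uni},
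\[
 \mu_K(B(w,1))\lesssim m(w)\lesssim M(z).
\]
Hypothesis \eqref{eq:hyp} again gives \eqref{eq:cong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $D\ge1$, combine Propositions~\ref{prop:box} and~\ref{prop:poinc}, with $K=\overline\Om$, $R=D$ and $A=C(1+r)^3$.

For $D<1$, fix $o\in\Om$ and multiply $\mu$ by $\exp(-n\dist(\cdot,o)^2/D^2)$. Since $\Phi$ is log-concave, the Bakry--\'Emery criterion applies to the new measure with $\beta=2n/D^2-d\ge n/D^2$. The factor lies between $e^{-n}$ and $1$ on $\Om$. Hence $\Gap\ge ne^{-n}D^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $l=1+D-2r$, and let $a=a(n)$ be a large constant. If $r\le(a+3)l$, then $D\lesssim l$ and Theorem~\ref{thm:A} suffices. Assume $r>(a+3)l$, and let $q$ be the center of an inscribed ball of radius $r$. Then
\[
 B(q,r)\subset\Om\subset B(q,r+l).
\]
A function $v\in H_0^1(\Om)$ that vanishes on $B(q,(a+1)l)$ is supported in an annulus of width $r-al$. By Lemma~\ref{lem:eig}(ii) and (iii), for $a$ large,
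\[
 \int|\nabla v|^2-\lambda v^2\ge\Bigl(\frac{\pi^2}{(r-al)^2}-\frac{\pi^2}{r^2}-\frac C{r^3}\Bigr)\int v^2\ge\frac l{r^3}\int v^2 .
\]

Let $K=\overline B(q,(a+2)l)$. Choose a cutoff $\chi$ that vanishes on $B(q,(a+1)l)$, equals $1$ outside $K$, and satisfies $|\nabla\chi|\le1/l$. Taking $v=\chi(f-c)\Phi$ and using \eqref{eq:gs}, we obtain
\begin{equation}\label{eq:hardy}
 \int(f-c)^2d\mu\lesssim\frac{r^3}l\int|\nabla f|^2d\mu+\frac{r^3}{l^3}\int_K(f-c)^2d\mu .
\end{equation}
Since $V=0<\lambda-\alpha^2$, Lemma~\ref{lem:low} applies to $K$ with $\eta=0$. It gives \eqref{eq:hyp} with $A\lesssim l^3$. By Proposition~\ref{prop:poinc}, a suitable $c$ satisfies
\[
 \int_K(f-c)^2d\mu\lesssim l^5\int|\nabla f|^2d\mu .
\]
Substituting this in \eqref{eq:hardy} yields $\Var_\mu f\lesssim r^3l^2\int|\nabla f|^2d\mu$.
\end{proof}

\section{Optimality of the bounds and of the hypothesis}

We use Fermi coordinates about a geodesic $\gamma$, in which the metric is
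\[
 d\rho^2+\cosh^2\rho\,ds^2+\sinh^2\rho\,d\omega^2 .
\]
Let $T_{r,l}$ be the open $r$-neighborhood of a segment of $\gamma$ of length $l$. It is admissible, with inradius $r$ and diameter $l+2r$.

\begin{lemma}[Capped tubes]\label{lem:tube}
For all $r,l>0$, we have $\Gap(T_{r,l},0)\lesssim l^{-2}(1+r)^{-3}$.
\end{lemma}

\begin{proof}
Put $J=\cosh\rho\,\sinh^{n-2}\rho$. Let $\varphi(\rho)$ be the first Dirichlet eigenfunction of $-J^{-1}(J\varphi')'$ on $[0,r]$, regular at $0$, with eigenvalue $\lambda_*$. It is a positive solution on the infinite tube, so $\lambda_1(T_{r,l})\ge\lambda_*$. Testing with $\varphi(\rho)\sin(j\pi s/l)$, $j=1,2$, on the cylindrical part gives
\begin{equation}\label{eq:tube}
 \Gap(T_{r,l},0)\le\frac{4\pi^2}{l^2}\,
 \frac{\int_0^r\varphi^2\cosh^{-2}\rho\,J\,d\rho}{\int_0^r\varphi^2J\,d\rho}.
\end{equation}
This suffices for bounded $r$. For large $r$, consider
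\[
 \varphi_*(\rho)=\int_{\mathbb R}\Xi_0(\dist(\cdot,\gamma(s)))\,ds\asymp(1+\rho)e^{-\alpha\rho},
\]
which solves $-\Delta\varphi_*=\alpha^2\varphi_*$. The quotient $h=\varphi/\varphi_*$, normalized by $h(0)=1$, satisfies
\[
 (J\varphi_*^2h')'=-(\lambda_*-\alpha^2)J\varphi_*^2h .
\]
Here $\lambda_*>\alpha^2$ because $h(r)=0$, and $\lambda_*-\alpha^2\lesssim r^{-2}$ because the tube contains a ball of radius $r$. Also $J\varphi_*^2\asymp\rho^2$ for $\rho\ge1$. Hence $0\le h\le1$ and $|h'|\lesssim\rho/r^2$, so $h\ge1/2$ on $[0,cr]$. In \eqref{eq:tube} the upper integral is thus $\lesssim1$, and the lower one is $\gtrsim r^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\Om=T_{r,l}$ with $l=D-2r$.

(i) The domain $\Om$ contains the tube $T'=T_{r/2,\,D-r}$ with the same center and axis. The potentials $V_k=k\dist(\cdot,T')$ are admissible, and $\Gap(\Om,V_k)\to\Gap(T',0)$ as $k\to\infty$. Now apply Lemma~\ref{lem:tube}.

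(ii) For $l\ge1/2$, use Lemma~\ref{lem:tube}. Otherwise $r\ge1/4$, and $\Om$ lies between balls of radii $r$ and $r+1$. By Lemma~\ref{lem:eig},
\[
 \Gap(\Om,0)\le\lambda_2(B_r)-\lambda_1(B_{r+1})\lesssim(1+r)^{-3}.
\]

(iii) We use a thin neck, as in \cite{BCNSWW}. Assume $\eps<1$. Fix $\beta>0$ with $\beta^2<\eps$, and put $R=D/2$ and $o=\gamma(0)$. In this part, constants may depend on $\beta$ and $R$.

For small $t$ and $|s|\le2R$, the hypersurface $\rho=t\cosh\beta s$ has principal curvatures
\[
 (1-\beta^2+O(t^2))\,\rho\quad\text{(once)},\qquad(1+O(t^2))/\rho\quad\text{($n-2$ times)}.
\]
They are positive, and their pairwise products exceed $1-\eps$.

We close it up with the sphere of radius $R$. Consider \eqref{eq:C} with its right side multiplied by $\sqrt{1-\eps}$. The function $\rho-t\cosh\beta s$ satisfies this condition strictly on nonzero pairs tangent to the hypersurface. By compactness, for large $N$ the function
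\[
 \psi_1=e^{N(\rho-t\cosh\beta s)}-1
\]
satisfies it strictly for all nonzero pairs near the hypersurface. The function $\psi_2=\dist(\cdot,o)-R$ satisfies it too. Hence so does a regularized maximum of $\psi_1$ and $\psi_2$, near its zero set. That zero set bounds a smooth convex domain $\Om_t\subset B(o,R)$, whose boundary has sectional curvature at least $-\eps$. The domain is symmetric under $s\mapsto-s$, and we may arrange that it agrees with $\{\rho<t\cosh\beta s\}$ for $|s|\le3R/4$.

Let $\Lambda_0$ be the first Dirichlet eigenvalue of the unit ball of $\mathbb R^{n-1}$. A test function supported in $R/2<s<3R/4$ gives
\[
 \lambda_1(\Om_t)\le\frac{\Lambda_0+o(1)}{t^2\cosh^2(\beta R/2)}\qquad(t\to0).
\]
Functions supported in $|s|<R/4$ have Rayleigh quotient at least
\[
 \frac{\Lambda_0-o(1)}{t^2\cosh^2(\beta R/4)} .
\]
Apply \eqref{eq:gs} to a fixed cutoff supported in $|s|<R/4$ and equal to $1$ for $|s|\le R/8$. The two estimates give $\mu(|s|\le R/8)=O(t^2)$.

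Finally, let $f$ be a fixed odd Lipschitz function of $s$, equal to $\pm1$ for $\pm s\ge R/8$. Its $\mu$-variance tends to $1$ and its energy is $O(t^2)$. Therefore $\Gap(\Om_t,0)=O(t^2)$.
\end{proof}

\section*{Future directions}

Our theorems determine the order of the gap but not the best constants. In particular, they do not solve the variational problem of \cite{Park} for the leading horoconvex constant.

The plane is not covered. A curve has no intrinsic curvature, and \eqref{eq:C} reduces there to ordinary convexity, so a planar theorem with potentials needs a different class.

The plurisubharmonic form of \eqref{eq:C} makes sense on every complex semisimple group. This suggests a route to gap estimates in symmetric spaces of higher rank, where a substitute for Proposition~\ref{prop:vol} would be needed.

\end{document}
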